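# Phase Coexistence, Giant Tunneling Magnetoresistance, and a Rugged Energy Landscape: Exact Results for the Double Exchange Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that double exchange and weak superexchange produce coexistence of a ferromagnetic metal (FMM) and an antiferromagnetic insulator (AFI) in every dimension $d\ge2$. The proof rests on a bound for the electronic energy of an arbitrary spin texture, Berry phases included, which is sharp in both phases and contains a surface tension. It gives the exact transition line in a field and shows that any disorder broadens the line into a window of cluster coexistence. In the isotropic model, doubling the field multiplies the tunneling conductance of an AFI barrier of $w$ layers by at least $4^{w-1}$. With any easy axis anisotropy and weak enough disorder $\Delta$, the number of metastable states at coexistence is exponential in the volume. These states lie within $\Delta$ per site of the ground state, and the barriers between them grow at least as $\Delta^{1-d}$.

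## Introduction

At a first order transition two phases have the same bulk energy, so the outcome is decided by interfaces and impurities. The cost of an interface protects each phase against nucleation of the other, while a random potential favours different phases in different places. Together they can generate clusters, many local minima, and a response that depends on history.

In the manganites one of the two phases conducts and the other does not. Kumar, Mohapatra and Majumdar [1] simulated this situation in a disordered two dimensional model of double exchange (DE) and superexchange. They found clusters and a large tunneling magnetoresistance (TMR). With anisotropy, they also found a difference between field cooling (FC) and zero field cooling (ZFC). They used an approximate effective spin Hamiltonian, and sampled its minima on $8\times8$ lattices with the couplings frozen.

Here we treat the underlying spin-fermion model without these approximations, at arbitrarily large size, for weak superexchange. We establish (i) the coexistence itself, its evolution with field, and a TMR that is exponential in the barrier width, and (ii) an exponential number of metastable states, with barriers that diverge at weak disorder. The results include three dimensions.

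## Earlier work

Phase separation in this model goes back to Nagaev [2]. It is supported by simulations [3] and by comparisons of selected trial phases [4,5]. Such comparisons cannot exclude untested textures, a limitation noted in [5]. We know of no earlier proof for $O(3)$ spins.

The closest rigorous result is that of Freericks, Lieb and Ueltschi [6]. They added a surface term to the Berezin–Li–Yau bound [7] for fermions confined to a lattice domain. In the DE problem this covers collinear spins only, and it is not designed to be sharp in the AFI. Our proof starts from the same bound. Its second step resembles the use of the energy above the Fermi sea in [8].

Theories of TMR between clusters usually postulate the grains and the tunneling between them [9]. Field dependent antiferromagnetic barriers, and products of spin overlaps along a current path, are familiar from layered magnets [10]. Arrested coarsening has been seen in large DE simulations [11], and metastable states have been counted rigorously in disordered Ising magnets [12]. We use rare regions in the manner of Griffiths [13].

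## Model and method

We take unit classical spins on a box $\Lambda\subset\mathbb Z^d$ of $N$ sites, with

$$H=-\sum_{\langle ij\rangle\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})+\sum_i(\epsilon_i-\mu)n_i-J_H\sum_i{\bf S}_i\cdot\vec\sigma_i+J\sum_{\langle ij\rangle}{\bf S}_i\cdot{\bf S}_j-\sum_i(hS_{iz}+\alpha S_{iz}^2).$$

As in [1], $J_H\to\infty$ and the $\epsilon_i$ are independent and uniform on $[-\Delta/2,\Delta/2]$. Boundaries are open. A surface site with $z_i$ neighbours carries the fraction $z_i/2d$ of the last term, so that this term is shared equally among bonds. The box is a cube unless stated otherwise.

On $\ell^2(\mathbb Z^d;\mathbb C^2)$ let $A$ be the adjacency operator. Let $P$ act as $P_i=(1+{\bf S}_i\cdot\vec\sigma)/2$ in $\Lambda$ and as zero outside, and put $Q=1-P$. The electrons live in the range of $P$, which has one unit vector $e_i$ per site. Their hopping operator is $K=PAP$, with amplitudes of modulus $f_{ij}=({\rm tr}\,P_iP_j)^{1/2}$. Inside $\Lambda$, $f_{ij}=|{\bf S}_i+{\bf S}_j|/2$.

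At zero temperature a spin configuration has energy

$$E=E_{cl}-\Pi,\qquad \Pi={\rm Tr}_P\,(K-\epsilon+\mu)_+ .$$

Here $x_\pm=\max(\pm x,0)$, and $E_{cl}$ is the classical spin energy measured from its minimum. We write $\Pi_0$ for $\Pi$ at $\epsilon=0$.

Put $\mu=-2d+\delta$ and $\xi(k)=2\sum_a(1-\cos k_a)$, so that $4|k|^2/\pi^2\le\xi\le|k|^2$. The clean ferromagnet has pressure $p(\mu)=\int_k(\delta-\xi)_+$, where $\int_k=\int d^dk/(2\pi)^d$, and density $n(\mu)=p'(\mu)$. For small $\delta$, $p$ is of order $\delta^{1+d/2}$.

Fix $f_0\in[0,1)$ and set $s=1-f_0$. Define

$$\chi_i^2=\frac1{2d}\sum_{j\sim i}\frac{(f_{ij}-f_0)_+^2}{s^2},\qquad X_i=\chi_iP_i,$$

$$V=\sum_i\chi_i^2,\qquad \mathcal A=\sum_{\langle ij\rangle\subset\mathbb Z^d}{\rm tr}\,(X_i-X_j)^2 .$$

Thus $V$ measures the ferromagnetic volume and $\mathcal A$ its surface.

**Theorem 1.** *There are $c_0,c_1>0$, depending only on $d$, such that for $0<\delta\le c_0s^4$, every box and every spin configuration,*

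$$\Pi_0\le p(\mu)\,(V-c_1\mathcal A).\tag{1}$$

*Proof.* Operator norms $\|\cdot\|$ are Hilbert–Schmidt, the constants $c,C$ depend only on $d$, and $c_0\le0.09$.

Let $\gamma$ project on the occupied states and put $\gamma'=P-\gamma$. Write $\rho_i=a_i^2=\langle e_i,\gamma e_i\rangle$ for the density. Set $\zeta_i=1-\chi_i$ and $W_i=\sum_{j\sim i}(1-f_{ij}^2)$. We have

$${\rm tr}(X_i-X_j)^2\ge(\chi_i^2+\chi_j^2)(1-f_{ij}^2),\qquad 1-(f-f_0)_+^2/s^2\le2(1-f^2)/s,$$

and therefore

$$\sum_i\chi_i^2W_i\le\mathcal A,\qquad \zeta_i\le W_i/s.\tag{2}$$

*(i) The bulk term.* Let $B=A+\mu$, with symbol $\delta-\xi(k)$. Then $\Pi_0=\|B_+^{1/2}\gamma\|^2-\|B_-^{1/2}\gamma\|^2$. Expanding $\chi=1-\zeta$ gives

$$\|B_+^{1/2}\gamma\|^2\le\|B_+^{1/2}\chi\gamma\|^2+2\Big|\sum_i\zeta_i\langle\gamma e_i,B_+e_i\rangle\Big| .$$

Now $\|B_+e_i\|^2\le\delta p$, and $\|B_+^{1/2}\chi\gamma\|^2+\|B_+^{1/2}\chi\gamma'\|^2=pV$. Hence

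$$\Pi_0\le pV-Y+2\sqrt{\delta p}\sum_i\zeta_ia_i,\qquad Y=\|B_-^{1/2}\gamma\|^2+\|B_+^{1/2}\chi\gamma'\|^2 .\tag{3}$$

*(ii) $Y$ controls the surface.* The momentum kernel of $X=\chi\gamma+\chi\gamma'$ is $\hat X(k-k')$. For $k$ inside and $k'$ outside the Fermi sea, apply

$$\tfrac12\min(u,v)\,|x+y|^2\le v|x|^2+u|y|^2$$

with $u=B_+(k)$, $v=B_-(k')$, and $x,y$ the kernels of $\chi\gamma,\chi\gamma'$. Integrating and using $\chi\le1$,

$$Y\ge\tfrac12\int_q|\hat X(q)|^2\Phi(q),\qquad \Phi(q)=\int_k\min\{B_+(k),B_-(k+q)\}.$$

We claim that $\Phi(q)\ge c\,\delta^{d/2}\min(\delta,|q|^2)$. If $|q|\ge3\sqrt\delta$, both entries of the minimum are at least $3\delta/4$ on the ball $|k|\le\sqrt\delta/2$, which suffices.

If $|q|<3\sqrt\delta$, write $k=y+tq/|q|$ with $y\perp q$ and $|y|\le\sqrt\delta/2$. All momenta used below lie where $\xi$ is convex. Along each line $\xi\le\delta/4$ at $t=0$, and $\xi=\delta$ at some $t_0\in[\sqrt{3\delta}/2,\pi\sqrt\delta/2]$. Convexity gives $|B|\ge\sqrt\delta\,|t-t_0|/3$ for $t\ge0$. When $|q|/8\le t_0-t\le|q|/4$, both entries are therefore at least $\sqrt\delta|q|/24$. These $k$ fill a volume $c\,\delta^{(d-1)/2}|q|$, which proves the claim.

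Since $\mathcal A=\int_q|\hat X|^2\xi$ and $\delta\,\xi(q)\le4d\min(\delta,|q|^2)$, we obtain

$$M\equiv\delta^{d/2}\int_q|\hat X(q)|^2\min(\delta,|q|^2)\le CY,\qquad p\mathcal A\le CY.\tag{4}$$

*(iii) $Y$ controls the density on misaligned bonds.* For each of the $2d$ unit lattice vectors $v$ let $(\nabla_v\psi)_j=\psi_{j+v}-\psi_j$. Since $Q\gamma=0$,

$$\tau\equiv\sum_i\rho_iW_i=\sum_v\|Q\nabla_v\gamma\|^2 .\tag{5}$$

Let $u$ have symbol $(e^{ik\cdot v}-1)\eta(k)$, where $\eta$ falls linearly from 1 to 0 between $|k|=3\sqrt\delta$ and $4\sqrt\delta$. Then $|u|\le4\sqrt\delta$, and $u$ has Lipschitz constant at most 5. Also $|\nabla_v-u|^2\le2B_-$, because $\xi\ge2\delta$ wherever $\eta\ne1$.

Using $\gamma=X\gamma+\zeta\gamma$ and $QX=0$,

$$Q\nabla_v\gamma=Q(\nabla_v-u)\gamma+Q[u,X]\gamma+Qu\zeta\gamma .$$

The squared norm of the first term is at most $2Y$. That of the second is at most

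$$\int_q|\hat X(q)|^2\int_k|u(k)-u(k+q)|^2\le CM .$$

That of the third is at most $16\delta\sum\zeta_i\rho_i\le16\delta\tau/s$, by (2). So $\tau\le CY+C\delta\tau/s$, and for small $c_0$,

$$\tau\le CY.\tag{6}$$

*(iv) The last term of (3) is small.* Each occupied eigenvector obeys $|\mu||\psi_i|\le\sum_jf_{ij}|\psi_j|$. By Minkowski's inequality,

$$(2d-\delta)\,a_i\le\sum_{j\sim i}f_{ij}a_j .$$

Sum this over the set $Z$ of sites all of whose bonds have $f_{ij}\le1-s/2$. On the right, a site $j\in Z$ gets weight at most $2d-ds$. A site $j\notin Z$ has at most $2W_j/s$ neighbours in $Z$. As $ds-\delta\ge s$,

$$\sum_{i\in Z}a_i\le2s^{-2}\sum_{j\notin Z}W_ja_j .$$

Outside $Z$ we have $\chi_j^2\ge1/(8d)$. With (2) and the Cauchy–Schwarz inequality,

$$\sum_i\zeta_ia_i\le Cs^{-2}\sum_i\chi_iW_ia_i\le Cs^{-2}\sqrt{\tau\mathcal A}.$$

By (4) and (6), the last term of (3) is at most $Cs^{-2}\sqrt\delta\,Y$. This is at most $Y/2$ for small $c_0$. Thus $\Pi_0\le pV-Y/2$, and (4) gives (1). ∎

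We next choose $f_0$ to match the classical energy. There are two cases.

**(A) $\alpha=0$ and $0\le h<4dJ$.** Take $f_0=h/(4dJ)$ and $p_c=2dJs^2$. A bond contributes

$$2J(f_{ij}-f_0)^2+\frac hd\Big(f_{ij}-\frac{S_{iz}+S_{jz}}2\Big)$$

to $E_{cl}$, so $E_{cl}\ge p_cV$. The minimisers, which we call AFI states, are the two-sublattice canted states with $S_{iz}=f_0$. At $h=0$ they are the Néel states along any axis.

**(B) $\alpha>0$ and $0\le h<\min(2\alpha,2dJ)$.** Take $f_0=0$ and $p_c=2dJ-h$. With $x=S_{iz}$ and $y=S_{jz}$, the bond energy relative to a Néel state along $z$ is

$$2Jf_{ij}^2-\frac h{2d}(x+y)+\frac\alpha{2d}(2-x^2-y^2).$$

Since $f_{ij}^2+(2-x^2-y^2)/4\ge(1+xy)/2\ge(x+y)/2$,

$$E_{cl}\ge p_cV+\tfrac14(2\alpha-h)\sum_i(1-S_{iz}^2).\tag{7}$$

The AFI states are now the two Néel states along $z$.

In both cases the ferromagnet along $+z$ has classical energy $p_c$ per site. Define $\mu_c(h)$ by

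$$p(\mu_c)=p_c ,$$

and put $n_c=n(\mu_c)$. **We assume from now on that $2d+\mu_c<c_0s^4$.** This holds for all $J$ below a constant depending only on $d$, throughout (B), and in (A) up to, say, 99% of the saturation field $4dJ$. Constants may now depend on $J,\alpha,h$, but not on $N$.

Let $g_i=\mu-\epsilon_i-\mu_c$, and let $\gamma,\rho_i$ now refer to the disordered problem. Then $\Pi={\rm Tr}\,\gamma(K+\mu_c)+\sum g_i\rho_i$, and the first term is at most $\Pi_0(\mu_c)$. So Theorem 1 gives, for every configuration,

$$E\ge c_1p_c\mathcal A+(E_{cl}-p_cV)-\sum_ig_i\rho_i .\tag{8}$$

## Results

We first treat the equilibrium state and its transport, and then the metastability that comes with anisotropy.

### (A) Coexistence and magnetotransport

The first theorem and its proof hold in both cases (A) and (B). Put $r=\Delta+N^{-1/d}$.

**Theorem 2.**

*(i) If $\mu\le\mu_c-\Delta/2$, then in any box and for any realisation of disorder the ground states are exactly the AFI states, with no electrons.*

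*(ii) Let $|\mu-\mu_c|<\Delta/2$ and $\theta>0$, and tile $\Lambda$ by cubes of sufficiently large side $l$. With probability tending to one as $N\to\infty$, every ground state has $V\ge(1-\theta)l^d$ in a positive fraction of the cubes, and $E_{cl}\le\theta l^d$ in another positive fraction.*

*(iii) For fixed $\mu>\mu_c$ with $\delta<c_0s^4$, and small $r$, every ground state has $V/N=1-O(r)$.*

*(iv) At fixed electron density $0<n_e<n_c$ and small $r$, every ground state has $V/N=n_e/n_c+O(\sqrt r)$ and $\mathcal A/N=O(r)$.*

*Proof.* (i) The spectrum of $K$ in an AFI state lies below $2df_0<|\mu_c|$. So that state is empty and has $E=0$. All $g_i\le0$, so (8) gives $E\ge0$ in general. Equality requires $\mathcal A=0$. Since $X$ vanishes outside $\Lambda$, this forces $V=0$, and then $E_{cl}=0$.

(ii), (iii) Deleting a bond changes $E$ by at most a constant. A ground state restricted to a cube of side $l$ therefore minimises the energy of the isolated cube up to $Cl^{d-1}$. The same cutting argument shows that a clean ferromagnetic cube has $\Pi_0\ge pl^d-Cl^{d-1}$.

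Suppose $\mu_1\le\mu-\epsilon_i\le\mu_2$ in the cube, with $2d+\mu_2\le c_0s^4$. Use (1) as a lower bound on its energy and the two pure phases as trial states:

$$E_{cl}-p(\mu_2)V\le\min\{0,\,p_c-p(\mu_1)\}\,l^d+Cl^{d-1}.$$

Combine this with $E_{cl}\ge p_cV$. If $\mu_2<\mu_c$, then $E_{cl}=O(l^{d-1})$. If $\mu_1>\mu_c$, then

$$\frac V{l^d}\ge\frac{p(\mu_1)-p_c-C/l}{p(\mu_2)-p_c}.$$

Taking the cube to be $\Lambda$ proves (iii). In (ii), arbitrarily narrow intervals $[\mu_1,\mu_2]$ just above and just below $\mu_c$ occur with positive probability, independently in each cube. The law of large numbers completes the argument.

(iv) Let $\mathcal E=E_{cl}-{\rm Tr}\,\gamma(K-\epsilon)$, with ${\rm Tr}\,\gamma=N_e=n_eN$. Placing all electrons in a ferromagnetic cube of volume close to $N_e/n_c$ gives $\mathcal E\le\mu_cN_e+CrN$. For any $\mu'$ near $\mu_c$, (1) gives

$$\mathcal E\ge\mu'N_e+(p_c-p(\mu'))V+c_1p(\mu')\mathcal A-\Delta N .$$

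Choose $\mu'=\mu_c$ to bound $\mathcal A$, and $\mu'=\mu_c\pm\sqrt r$ to bound $|N_e-n_cV|$. ∎

So the Maxwell construction between the FMM and the AFI is exact in the clean limit. No spiral, stripe, polaron lattice or noncoplanar texture does better.

**Magnetisation.** In (iv) the energy per site tends to $n_e\mu_c(h)$ above that of the AFI. The total energy is concave in $h$, so its derivative also converges. Since $d\mu_c/dh=-s/n_c$, the magnetisation for $h>0$ and $r\to0$ is

$$m(h)=f_0+(1-f_0)\,n_e/n_c(h).$$

For $d=2$ and $\alpha=0$ we have $n_c=s\sqrt{2J/\pi}\,[1+O(\sqrt J)]$. The magnetisation therefore jumps to about $n_e\sqrt{\pi/2J}$ in an infinitesimal field, while the FMM volume grows only as $(1-h/8J)^{-1}$. This is the sequence of rotation followed by growth observed in [1]. In case (iii), the same concavity argument gives $m\to1$ and $N_e/N\to n(\mu)$.

**Conductivity.** In case (i) the Kubo conductivity vanishes at all frequencies. In case (iii) the f-sum rule gives the direction-averaged optical weight as

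$$\frac{\pi}{2dN}{\rm Tr}\,\gamma K\ge\frac\pi{2d}\Big(|\mu|-\frac\Delta2\Big)\frac{N_e}N .$$

The current is $j=Pj_0P$, where $j_0$ is a sum of nearest neighbour shifts and commutes with $A$. Hence $[K,j]=Pj_0QAP-PAQj_0P$. By (5), $\|[K-\epsilon,j]\gamma\|^2\le C(\tau+\Delta^2N)$. Moreover $\tau\le\sum_{i\in\Lambda}W_i\le2d(N-V)$, because $(f-f_0)_+/s\le f$. The weight above a frequency $\omega_0$ is thus at most

$$\frac{\pi\,\|[K-\epsilon,j]\gamma\|^2}{N\omega_0^3}=O(r/\omega_0^3).$$

As $r\to0$ all the weight moves below any fixed $\omega_0$, which is the sense in which this phase is metallic. Since $\mu_c$ decreases with $h$, a field drives the system from (i) to (iii).

**Tunneling.** A giant TMR appears before any ferromagnet forms. Let $\Lambda$ have $w\ge2$ layers. Attach a separate half-metallic lead, polarised along $+z$ and of small level width $\Gamma$, to each site of its two end faces. Let $G(h)$ be the Landauer conductance through the ground state, to leading order in $\Gamma$.

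**Theorem 3.** *Let $\alpha=0$ and $0<h_1<h_2$, with the standing assumption valid at both fields and $\mu\le\mu_c(h_2)-\Delta/2$. For every realisation of disorder,*

$$G(h_2)/G(h_1)\ge(h_2/h_1)^{2(w-1)} .$$

*The exponent is exact as $h\to0$.*

*Proof.* By Theorem 2(i) the ground state is the canted AFI at both fields. Choose sublattice spinors $(\cos\frac\vartheta2,\pm\sin\frac\vartheta2)$ with $\cos\vartheta=f_0$. Every hopping amplitude then equals $f_0$. Since $\epsilon_i-\mu>2df_0$, the resolvent has a convergent expansion over walks in $\Lambda$,

$$\mathcal R_{ij}=(\epsilon-\mu-K)^{-1}_{ij}=\sum_{{\rm walks}\ i\to j}f_0^{\,\rm length}\prod_{x\in{\rm walk}}\frac1{\epsilon_x-\mu}.$$

In units of the conductance quantum, $G=\frac14\Gamma^2(1+f_0)^2\sum\mathcal R_{ij}^2$, with $i$ and $j$ on opposite faces. All terms are positive, and the shortest walks have length $w-1$. So $G$ is a power series in $f_0\propto h$ with nonnegative coefficients, starting at order $2(w-1)$. ∎

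For five layers, doubling the field gains a factor of at least 256. By comparison, aligning two randomly oriented half-metals across a fixed barrier, where $G\propto1+\cos\Theta$ [9], only doubles the mean conductance.

### (B) The landscape with anisotropy

We now work in case (B), at fixed $\mu$. A *path* means either a continuous motion of the spins or a sequence of arbitrary single-spin moves. The electrons readjust at every point. Put $g=\mu+\Delta/2-\mu_c$, so that all $g_i\le g$.

**Theorem 4.** *There are $g_*,c_*>0$, depending only on $d,J,\alpha,h$, such that the following hold for $0<g\le g_*$, with $b=c_*g^{1-d}$.*

*(i) For large $N$ and any realisation of disorder, each Néel state along $z$ is a strict local minimum. Every path from it to a state of lower energy first climbs by at least $b$.*

*(ii) Suppose also that $|\mu-\mu_c|<\Delta/2$. Then there is $\kappa>0$ such that, with probability tending to one as $N\to\infty$, $E$ has at least $e^{\kappa N}$ local minima with the following properties. Each lies within $gN$ of the ground state energy. Every path from one to another rises at least $b$ above its starting point.*

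For $\Delta\le g_*$, part (ii) covers the whole coexistence window, since there $0<g<\Delta$. In particular $b\ge c_*\Delta^{1-d}$.

*Proof.* Fix a Néel state ${\bf S}^0$ along $z$. Let $D_i=|{\bf S}_i-{\bf S}_i^0|^2$, let $D(\Sigma)=\sum_{i\in\Sigma}D_i$, and write $D=D(\Lambda)$.

*Step 1: the density.* An occupied level of energy $\lambda$ obeys $(\epsilon_i-\lambda)\psi_i=(K\psi)_i$, where $\epsilon_i-\lambda\ge|\mu_c|-g\ge1$. Summing squares over levels,

$$\rho_i\le\sum_{j\sim i}f_{ij}^2\le\tfrac12\sum_{j\sim i,\,j\in\Lambda}(D_i+D_j),\qquad\sum_i\rho_i\le2dD .\tag{9}$$

*Step 2: the cost of a droplet.* Let $U=\sum_{i\in\Lambda}(\chi_i^2W_i+1-S_{iz}^2)$. Let $F=\{i:{\bf S}_i\cdot{\bf S}^0_i<0\}$, and let $F^+$ be $F$ together with its neighbours.

Suppose $i\in F^+$ has a neighbour $j\in\Lambda\setminus F^+$. Then $i,j\notin F$, and $i$ has another neighbour $j'\in F$. If one of these three spins is more than $\pi/12$ off the $z$ axis, it contributes a constant to $U$. Otherwise the bond $ij'$ is nearly parallel and $ij$ is nearly antiparallel, so $\chi_i^2W_i\ge c$.

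The isoperimetric inequality in a cube [14] states that a set of $v\le N/2$ sites is joined to the rest by at least $cv^{1-1/d}$ bonds. It applies to $F^+$ when $D\le N/(2d+1)$, and gives $U\ge c|F|^{1-1/d}$. Also $D\le4|F|+2U$. With (2), (7) and (8), for such $D$,

$$E\ge c_2\min(D,D^{1-1/d})-\sum_i(g_i)_+\rho_i .\tag{10}$$

Take $D_1=c_3g^{-d}$, choosing $c_3$, then $c_*$, then $g_*$ so small that

$$c_2(D_1-4)^{1-1/d}-2d\,3^dg\,(D_1+4)\ge b+1 .\tag{11}$$

By (9)–(11), $E>0$ for $0<D\le D_1$, and $E\ge b$ for $D_1-4\le D\le D_1$. One move changes $D$ by at most 4, so (i) follows.

*Step 3: traps.* A *well* is a cube of side $l$ on which $g_i\ge g/2$. Its *core* is the well together with its neighbouring sites. To *fill* a well is to turn its spins to $+z$ in the background ${\bf S}^0$. The resulting energy is at most

$$[p_c-p(\mu_c+g/2)]\,l^d+Cl^{d-1}.$$

Choose $l$ so that this is negative and $l^d\ge D_1$. Then choose $D_2\ge4l^d$ with

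$$c_2(D_2-4)^{1-1/d}-gl^d\ge b+1 .\tag{12}$$

Cut $\Lambda$ into a grid of cells with sides between $R$ and $2R$, where $R\ge10l$ is fixed in Step 4. Group the cells into disjoint blocks of $5^d$, ignoring any remainder. The central cell of a block is a *trap* if it has a well at its centre and $g_i\le0$ everywhere else in the block. As $0<g<\Delta$, this has positive probability. So with probability tending to one the number of traps is at least proportional to $N$.

For each set $I$ of traps let $\Omega_I$ be the compact set of configurations satisfying

- $D({\rm core})\ge D_1$ and $D(\mathcal C)\le D_2$ for each cell $\mathcal C\in I$;
- $D(\mathcal C)\le D_1$ for every other cell.

Its *rim* consists of the configurations in $\Omega_I$ that come within 4 of saturating one of these bounds. Filling the wells in $I$ gives a point of $\Omega_I$ with $E\le0$. We show that every rim configuration lies at least $b$ above $\min_{\Omega_I}E$.

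*Step 4: isolating a cell.* Let ${\bf S}$ lie on the rim because of the cell $\mathcal C$. Consider the shells at maximum-norm distance $1,\dots,\lfloor R/4\rfloor$ from $\mathcal C$. Their total $D$ is at most $3^dD_2$. So some six consecutive shells have total $D$ at most $CD_2/R$. Reset the middle two to ${\bf S}^0$, and call the result ${\bf S}'$.

On each changed bond the classical energy rises by at most $C(D_i+D_j)$. For the electrons, keep the old matrix $\gamma_{ij}$ as a trial state. Since $|\gamma_{ij}|^2\le\rho_i\rho_j$, a changed bond costs at most $2(\rho_i+\rho_j)$. By (9), $E({\bf S}')\le E({\bf S})+CD_2/R$. Fix $R$ so that this error is at most 1.

The hopping between the two reset shells vanishes exactly. Hence

$$E({\bf S}')=E({\bf S}^{in})+E({\bf S}^{out}),$$

where ${\bf S}^{in}$ equals ${\bf S}'$ inside the cut and ${\bf S}^0$ outside, and conversely for ${\bf S}^{out}$.

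Apply (10) to ${\bf S}^{in}$, which has no electrons outside the cut. Call the last sum in (10) the gain. There are four cases.

- If $\mathcal C\in I$ and $D(\mathcal C)\ge D_2-4$, only the well contributes, and the gain is at most $gl^d$.
- If $\mathcal C\in I$ and $D({\rm core})\le D_1+4$, the gain is at most $2dg(D_1+4)$, by (9).
- If $\mathcal C\notin I$ touches a cell of $I$, the inside lies in that block and misses its well. The gain is zero.
- Otherwise $D({\bf S}^{in})\le3^dD_1$, and the gain is at most $2d\,3^dgD_1$.

In the first case (12) gives $E({\bf S}^{in})\ge b+1$. In the other three $D({\bf S}^{in})\ge D_1-4$, and (11) gives the same.

Now replace the inside by ${\bf S}^0$, filling the well if $\mathcal C\in I$. No other core is touched and no other cell has its $D$ increased. The new configuration therefore lies in $\Omega_I$. Its energy is at most $E({\bf S}^{out})\le E({\bf S})-b$.

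*Step 5: counting.* A minimiser of $E$ on $\Omega_I$ is thus off the rim, and is a local minimum of the unconstrained problem. It belongs to no other $\Omega_{I'}$. Any path leaving $\Omega_I$ meets the rim, and so climbs by at least $b$. Finally, the minimiser has $E\le0$, while (8) gives $E\ge-gN$ for all states. There is one such minimum for each subset $I$ of the traps. ∎

**Relaxation.** At temperature $T$ the electronic free energy differs from $-\Pi$ by at most $NT\ln2$. Start any single-spin dynamics obeying detailed balance from the Gibbs measure $\nu$ conditioned on $\Omega_I$. Its distribution is bounded by $\nu/\nu(\Omega_I)$ at all times. The probability of escape within $t$ steps is therefore at most

$$t\,\nu({\rm rim})/\nu(\Omega_I)\le t\,e^{-(b-o(1))/T}\qquad(T\to0\text{ at fixed }N).$$

The same holds for the basin $D\le D_1$ of the Néel state.

**FC and ZFC.** Choose $\mu_c(h)<\mu\le\mu_c(0)-\Delta/2$, with the standing assumption valid at $h=0$ and with $g\le g_*$ at the field $h$. Equilibrium cooling in zero field ends in the Néel insulator, by Theorem 2(i). When the field is switched on, this state keeps $m=0$ and zero conductivity behind the barrier $b$. Equilibrium cooling in the field ends instead in the metal of Theorem 2(iii), where $m\to1$ as $r\to0$. The two histories thus differ in both magnetisation and transport.

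**Scope.** The results have the following limits.

- We have not optimised $c_0$ or $g_*$, and do not claim that the values $J=0.05$, $\Delta=1$ of [1] are covered. Some bound on $J$ is to be expected, since other phases win at larger superexchange [5].
- Theorem 3 concerns one barrier between weakly coupled leads, not the resistivity of a whole cluster network.
- Theorems 2(ii) and 4(ii) use rare regions. They give a very small $\kappa$ and do not determine the typical cluster size.
- We prove metastability, not a thermodynamic glass transition.

In summary, a single inequality fixes the FMM–AFI transition of the double exchange model at weak superexchange and gives the interface a positive tension. From it follow cluster coexistence under disorder, a TMR exponential in the barrier width, and exponentially many long-lived states in the presence of anisotropy. The transport of a typical cluster network at finite temperature remains open.

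## References

1. S. Kumar, C. S. Mohapatra and P. Majumdar, arXiv:cond-mat/0503735.
2. E. L. Nagaev, JETP Lett. **16**, 394 (1972).
3. S. Yunoki et al., Phys. Rev. Lett. **80**, 845 (1998); E. Dagotto, T. Hotta and A. Moreo, Phys. Rep. **344**, 1 (2001).
4. M. Yu. Kagan, D. I. Khomskii and M. V. Mostovoy, Eur. Phys. J. B **12**, 217 (1999).
5. D. I. Golosov, arXiv:cond-mat/0110322.
6. J. K. Freericks, E. H. Lieb and D. Ueltschi, Commun. Math. Phys. **227**, 243 (2002). For an application to Hund's rule ferromagnetism see J. Fröhlich and D. Ueltschi, arXiv:cond-mat/0404483.
7. F. A. Berezin, Math. USSR Izv. **6**, 1117 (1972); P. Li and S.-T. Yau, Commun. Math. Phys. **88**, 309 (1983).
8. R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, Phys. Rev. Lett. **106**, 150402 (2011).
9. J. Inoue and S. Maekawa, Phys. Rev. B **53**, R11927 (1996); K. I. Kugel et al., arXiv:cond-mat/0312294.
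10. Z. Wang et al., arXiv:1801.08188; see also arXiv:2203.10964.
11. P. Zhang and G.-W. Chern, arXiv:2105.08221.
12. C. M. Newman and D. L. Stein, Phys. Rev. E **60**, 5244 (1999).
13. R. B. Griffiths, Phys. Rev. Lett. **23**, 17 (1969).
14. B. Bollobás and I. Leader, Combinatorica **11**, 299 (1991).
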